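\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{LM}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dA}{\check{A}}
\newcommand{\dG}{\check{G}}
\newcommand{\dg}{\check{\mathfrak{g}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\mathrm{Hom}}

\title{\textbf{On the periods of unramified representations along reductive spherical subgroups}}
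\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field, and let $X=H\backslash G$ be a split affine spherical variety with good reduction, for which Sakellaridis' formula for spherical functions holds. Boisseau conjectured that an unramified representation of Arthur type is $H$-distinguished exactly when its parameter is relevant for the Hamiltonian variety dual to $X$, and proved this when $X$ is symmetric. We deal with the non-symmetric varieties. We compute $\Hom_H(\pi,\C)$ for every irreducible unramified representation $\pi$, and deduce that relevance implies distinction, whether or not $\pi$ is of Arthur type. The main step is to show that the Iwahori-Hecke module of $X$ is generated by the characteristic functions of the sets $\{x\in X(\OO),\ |f(x)|=1\}$, where $f$ runs through the regular eigenfunctions of a Borel subgroup. The pairings of these generators with spherical functions are computed in general position, and then interpreted as Chern classes at an arbitrary parameter.
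\end{abstract}

\section{Introduction}

This work relies on the articles \cite{S08} and \cite{S13} of Sakellaridis, and continues the article \cite{Bo} of Boisseau. For a spherical variety $X=H\backslash G$, the first two determine the $H$-invariant linear forms on unramified representations whose Satake parameter is in general position. At a special parameter, a Hecke eigenfunction on $X$ may generate a reducible representation, and it remains to decide whether the irreducible one is distinguished. For Arthur parameters, Conjecture 1.3 of \cite{Bo} predicts that it is so exactly when the parameter is \emph{relevant}, that is, has a fixed point on a Slodowy slice of the dual variety of \cite{BZSV}. The notion of relevance goes back to \cite{GGP}.

The conjecture is known for symmetric varieties (\cite{Bo}, Theorem 1.8) and for the Gan-Gross-Prasad varieties (see \cite{GGP}, and Example 1.5 of \cite{Bo}). Apart from the latter, the implication from relevance to distinction is obtained in \cite{Bo} under the hypotheses of \cite{DHS}, which include strong factorizability. That proof needs the deepest asymptotic map to be injective on the representation generated by the unramified functions, and this already fails for $SO(2)\backslash SO(2)\times SO(3)$ (\cite{Bo}, Remark 7.19). We prove the implication without asymptotic maps, and assume neither that $X$ is factorizable nor that it is wavefront. Typical varieties concerned are $Sp_{2n}\backslash GL_{2n+1}$, $GL_n\backslash SO_{2n+1}$, $G_2\backslash Spin_8$, $Spin_7\backslash Spin_9$ and $(GL_2\times GL_2)\backslash (GL_4\times GL_2)$.

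Section \ref{prelim} contains our hypotheses, and the facts we need about the Iwahori-Hecke algebra, Knop's action on Borel orbits, and spherical functions.

In Section \ref{generators}, we find generators of the module of Iwahori-fixed test functions on $X$ (Theorem \ref{gen}). The geometric input is that every orbit of Knop's action contains a Borel orbit which is the only one of smallest rank in the non-vanishing locus of some eigenfunction (Proposition \ref{isolated}).

In Section \ref{multiplicity}, we pair the generators with translates of spherical functions, by deforming the parameter to general position. This gives the space $\Hom_H(\pi,\C)$ for every irreducible unramified $\pi$, as the dual of an explicit quotient of a ring of invariant Laurent polynomials (Theorem \ref{mult}).

In Section \ref{relevance}, we show that this quotient is nonzero when the parameter is relevant (Theorem \ref{main}). Here we use the Chern class method of \cite{Ree} and \cite{Bo}, on partial flag varieties. We do not prove the converse implication in general. Together with the cases of it established in \cite{Bo}, our result gives the whole conjecture for regular parameters (Corollary \ref{final}). Non-split forms of $X$ and Whittaker inductions are not considered.

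\section{Preliminaries}\label{prelim}

\subsection{Notations and unramified representations}\label{notations}

Let $F$ be a $p$-adic field, with ring of integers $\OO$, uniformiser $\varpi$, and residue field $k$ of cardinality $q$. Let $G$ be a split connected reductive group over $\OO$, with Borel subgroup $B=AU$ and Weyl group $W$, and let $\rho$ be half the sum of the positive roots. A variety and its set of $F$-points are denoted by the same letter. Geometric statements are understood over $\overline{F}$. We put $K=G(\OO)$, and $I$ is the inverse image of $B(k)$ in $K$. The idempotent attached to a compact open subgroup $J$ is $e_J$, and $\cH$ is the Hecke algebra of $(G,I)$. The complex dual group is $\dG$, with maximal torus $\dA$ and Lie algebra $\dg$. A cocharacter $\lambda$ of $A$ defines a function $e^\lambda\in\C[\dA]$, and a character of $A$ is a cocharacter of $\dA$.

We refer to \cite{HKP} for the following facts. There is an algebra morphism $\vartheta:\C[\dA]\to\cH$ with
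$$\vartheta(e^\lambda)=q^{-\la\rho,\lambda\ra}e_I\varpi^\lambda e_I\qquad\text{for $\lambda$ antidominant.}$$
The map $g\mapsto\vartheta(g)e_K$ is a bijection from $\C[\dA]$ to $\cH e_K$, and $e_K\cH=e_K\vartheta(\C[\dA])$. The standard generator $T_\alpha$ attached to a simple root $\alpha$ commutes with $\vartheta(g)$ when $g$ is $s_\alpha$-invariant.

Let $\omega$ be a dominant character of $A$. We denote by $W_\omega$ its stabiliser, by $P_\omega$ the corresponding standard parabolic subgroup, and by $e_\omega$ the idempotent of the inverse image of $P_\omega(k)$ in $K$. We write
$$c=\prod_{\alpha>0}\frac{1-q^{-1}e^{\check\alpha}}{1-e^{\check\alpha}}=c_\omega c^\omega,$$
where $c_\omega$ collects the factors with $\la\omega,\check\alpha\ra=0$. Macdonald's formula, for the Levi subgroup of $P_\omega$, reads
\begin{equation}\label{macdonald}
e_\omega\vartheta(g)e_K=\vartheta(p_\omega g)e_K,\qquad p_\omega g=Q_\omega^{-1}\sum_{w\in W_\omega}w(c_\omega g).
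\end{equation}
Here $Q_\omega$ is a positive constant, and $p_\omega$ is a projector onto $\C[\dA]^{W_\omega}$. For $t\in\dA$, let $\pi_t$ be the irreducible unramified representation with Satake parameter $t$, and put
$$R_t=\{g\in\C[\dA],\ p_0(g'g)(t)=0\text{ for all }g'\in\C[\dA]\}.$$
As $\pi_t^I$ is a simple $\cH$-module, (\ref{macdonald}) shows that $\vartheta(R_t)e_K$ is the annihilator of $\pi_t^K$ in $\cH e_K$. In particular it is a left ideal, and $p_\omega(R_t)=R_t\cap\C[\dA]^{W_\omega}$. We denote this last space by $R_t^\omega$.

Let $V$ be any smooth representation of $G$. By \cite{Bor} and \cite{BK}, we have
\begin{equation}\label{hom}
\Hom_G(\pi_t,V)\simeq\Hom_{\cH}(\pi_t^I,V^I)\simeq\{v\in V^K,\ \vartheta(R_t)v=0\}.
\end{equation}
By the same references, the projection from $V^I$ to the coinvariants $V_{A(\OO)U}$ is bijective. For $\lambda$ antidominant, it carries the operator $e_I\varpi^{-\lambda}e_I$, which is invertible in $\cH$, to the action of $\varpi^{-\lambda}$.

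\subsection{Borel orbits and Knop's action}\label{orbits}

Let $H$ be a reductive spherical subgroup of $G$, and $X=H\backslash G$. We denote the open $B$-orbit by $X^\circ=x_0B$, and the derived algebra of $\h=Lie(H)$ by $\h'$. We make three geometric hypotheses.

\begin{description}
\item[(H1)] The stabiliser of $x_0$ in $B$ is connected.
\item[(H2)] The group $Pic(X)$ is finite.
\item[(H3)] For no simple ideal $\g_i$ of $\g$ is $\h'\cap\g_i$ a proper subalgebra of full rank of $\g_i$.
\end{description}

Hypothesis (H1) says that $B(F)$ has a single open orbit, as is assumed in \cite{Bo}. It implies that $H$ is connected, and that $G(F)$ is transitive on $X(F)$. Hypothesis (H2) is a normalisation. It holds once $G$ is replaced by $G\times H/[H,H]$, with $H$ embedded diagonally, and $\pi$ by $\pi\otimes\mathbf{1}$, which does not change $\Hom_H(\pi,\C)$. We will see that (H3) only removes direct factors from a short list.

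For a $B$-orbit $Y$, let $\Lambda(Y)$ be the $\Q$-span of the weights of the $B$-eigenfunctions on $Y$. Its dimension is the rank of $Y$, which is maximal for $X^\circ$. There is a point $y\in Y$ such that $B_y$ has a maximal torus $S$ contained in $A$, and then $\Lambda(Y)=S^\perp$.

Let $\alpha$ be a simple root, and $P_\alpha\supset B$ the corresponding minimal parabolic subgroup. The image in $PGL_2$ of the stabiliser in $P_\alpha$ of a point of $YP_\alpha$ is of one of four types (see \cite{Kn}).
\begin{description}
\item[G.] It is $PGL_2$. Then $YP_\alpha=Y$.
\item[U.] It lies between a Borel subgroup and its unipotent radical. Then $YP_\alpha$ consists of a dense orbit $Y^+$ and an orbit $Y^-$ of the same rank.
\item[T.] It is a maximal torus. Then $YP_\alpha$ consists of a dense orbit $Y^+$ and two orbits $Y_1,Y_2$, whose rank is that of $Y^+$ minus one.
\item[N.] It is the normaliser of a maximal torus. Then the points of the dense orbit have disconnected stabilisers in $B$.
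\end{description}
We say that $\alpha$ raises $Y$ if $Y$ is not dense in $YP_\alpha$. Every orbit other than $X^\circ$ is raised by some $\alpha$, because its closure is not $G$-stable.

\begin{LM}\label{connected}
Every point of $X$ has a connected stabiliser in $B$, and type N does not occur.
\end{LM}
\begin{proof}
We use descending induction on the dimension of the orbit, starting from (H1). Suppose that $\alpha$ raises $Y$ to $Y^+$. The type is U or T by the induction hypothesis. The stabiliser of a point of $Y$ then contains that of a point of $Y^+$, up to conjugacy in $P_\alpha$, and the quotient is $\mathbb{A}^1$ or $\mathbb{G}_m$. It is thus connected.
\end{proof}

Knop defined in \cite{Kn} an action of $W$ on the set of $B$-orbits. The reflection $s_\alpha$ exchanges $Y^+$ and $Y^-$ in type U, exchanges $Y_1$ and $Y_2$ in type T, and fixes the other orbits. We call the orbits of this action the Knop classes. They are described by the main result of \cite{Res}.

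\begin{prop}[Ressayre]\label{ressayre}
Let $y,y'\in X$, and let $S$ and $S'$ be maximal tori of $B_y$ and $B_{y'}$. Then $yB$ and $y'B$ are in the same Knop class if and only if there is $x\in G$ with $y'=yx$ and $S'=x^{-1}Sx$.
\end{prop}

We also need two facts that one reads off the classification of reductive spherical subgroups (\cite{Kr}, \cite{Br}, \cite{Mi}; the tables are reproduced in Section 10 of \cite{T}).

\begin{prop}\label{tables}
\begin{enumerate}
\item Let $\kk$ be a proper semisimple spherical subalgebra of full rank of a simple Lie algebra $\m$. If no simple root is of type N for the open orbit of the corresponding pair of connected groups, then $(\m,\kk)$ is one of
\begin{equation}\label{list}
(\mathfrak{so}_{2n+1},\mathfrak{so}_{2n})\ (n\geq 2),\quad(\mathfrak{sp}_{2a+2b},\mathfrak{sp}_{2a}\oplus\mathfrak{sp}_{2b}),\quad(\mathfrak{f}_4,\mathfrak{so}_9),\quad(\mathfrak{g}_2,\mathfrak{sl}_3).
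\end{equation}
\item Assume (H1), and let $\g_i$ be a simple ideal of $\g$ which is not simply laced. If $\h'\cap\g_i$ is neither zero nor of full rank in $\g_i$, then $(\g_i,\h'\cap\g_i)$ is one of
$$(\mathfrak{so}_{2n+1},\mathfrak{sl}_n),\quad(\mathfrak{so}_7,\mathfrak{g}_2),\quad(\mathfrak{so}_9,\mathfrak{spin}_7),\quad(\mathfrak{sp}_{2n},\mathfrak{sp}_{2n-2}),\quad(\mathfrak{sp}_{2n},\mathfrak{sp}_{2n-4}).$$
\end{enumerate}
\end{prop}

In the second statement, (H1) discards the entries coming from $\mathfrak{so}_2\oplus\mathfrak{so}_{2n-1}\subset\mathfrak{so}_{2n+1}$ and $\mathfrak{gl}_n\subset\mathfrak{sp}_{2n}$, which have a spherical root equal to twice a root. By the first statement, (H3) means that $X$ has no direct factor in the list (\ref{list}). The first three entries of that list are symmetric, and are covered by \cite{Bo}. The last one is treated in Remark \ref{G2}.

Let $\Gamma$ be the monoid of weights of the regular $B$-eigenfunctions on $X$. It is finitely generated, consists of dominant weights, and spans $\Lambda(X^\circ)$. For $\omega\in\Gamma$, let $f_\omega$ be the eigenfunction of weight $\omega$ with $f_\omega(x_0)=1$. It is an eigenfunction of $P_\omega$. We put $X_\omega=\{f_\omega\neq0\}$.

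Finally we assume that $X$ is \emph{split with good reduction}. By this we mean that $q>2$, that $X$ has a smooth affine model over $\OO$ with an action of $G$, and that the following conditions hold.
\begin{description}
\item[(R1)] The $B$-orbits are defined over $F$, and extend to a partition of the model into smooth locally closed subschemes, with the same closure relations. Each $Y(\OO)$ is a single $B(\OO)$-orbit, $x_0\in X^\circ(\OO)$, and $X(\OO)=x_0K$.
\item[(R2)] Let $x\in Y(k)$ and let $\alpha$ be a simple root. When $b$ runs through $P_\alpha(k)/B(k)$, the point $xb$ stays in the orbits contained in $YP_\alpha$, and meets each non-dense one exactly once.
\item[(R3)] Each $f_\omega$ is integral. Its reduction has no zero on $Y(k)$ if $Y\subset X_\omega$, and vanishes on $Y(k)$ otherwise.
\end{description}
Suppose that $X$ is defined over a number field, over which $G$ is split and all $B$-orbits have rational points. Then these conditions hold at almost every place, by spreading out, Lemma \ref{connected}, and the theorems of Lang and Hensel. We note that each $Y(F)$ is a single $B(F)$-orbit, since the stabilisers are connected split solvable groups.

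\subsection{Spherical functions and the dual variety}\label{spherical}

We write $\cS(X)=C_c^\infty(X)$, and $\la\ ,\ \ra$ for the pairing of $C^\infty(X)$ with $\cS(X)$ given by an invariant measure. Let $\dG_X\subset\dG$ be the dual group of $X$. Its maximal torus is $\dA_X\subset\dA$, its Weyl group is $W_X\subset W$, and its positive roots are denoted by $\gamma$. Let $L(X)$ be the standard Levi subgroup of the stabiliser of $X^\circ$. As $X$ is affine, its coroots are exactly those which are trivial on $\dA_X$. The element $\delta=q^{-\rho_{L(X)}}$ of $\dA$ centralises $\dG_X$ and is fixed by $W_X$. For $s$ in general position in $\dA_X$, it follows that $\delta s$ has trivial stabiliser in $W$, and that the factors of $c$ are finite and nonzero at $\delta s$.

For $s\in\dA_X$, let $\eta_s$ be the $A(\OO)U$-invariant function on $X^\circ$ with $\eta_s(x_0\varpi^\lambda)=q^{\la\rho,\lambda\ra}e^\lambda(\delta s)$. We have $\eta_{sq^{-z\omega}}=\eta_s|f_\omega|^z$. Hence the integrals
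$$Z_s(\phi)=\int_{X^\circ}\phi(x)\eta_s(x)dx,\qquad\phi\in\cS(X),$$
converge absolutely on a non-empty open subset $\mathcal{D}$ of $\dA_X$, stable under multiplication by $q^{-z\omega}$ for $\omega\in\Gamma$ and $z\geq0$.

As in Assumption 1.9 of \cite{Bo}, we suppose that the hypotheses of Theorems 7.2.1 and 8.0.2 of \cite{S13} hold. We only use their conclusions, which are the following.

\begin{prop}[Sakellaridis]\label{sak}
There is a finite multiset $\Theta^+$ of characters $\xi$ of $\dA_X$, lying in the cone spanned by the colours of $X$ and equipped with degrees $d_\xi>0$, with the following properties. Put
$$c_X=\prod_{\xi\in\Theta^+}(1-q^{-d_\xi/2}e^\xi)\Big/\prod_{\gamma>0}(1-e^\gamma).$$
There are functions $\Omega_s\in C^\infty(X)^K$, regular and $W_X$-invariant in $s\in\dA_X$, such that:
\begin{enumerate}
\item $\Omega_s$ is a Hecke eigenfunction with parameter $\delta s$. For $s$ in general position in $\mathcal{D}$, the linear form $\la\Omega_s,\cdot\,\ra$ is a multiple of $Z_s\circ e_K$.
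\item For $\lambda$ antidominant, $\Omega_s(x_0\varpi^\lambda)=q^{\la\rho,\lambda\ra}\sum_{w\in W_X}c_X(ws)e^\lambda(\delta\, ws)$. Moreover $\Omega_s(x_0)$ is a nonzero constant.
\item The map $\phi\mapsto(s\mapsto\la\Omega_s,\phi\ra)$ is an isomorphism from $\cS(X)^K$ to $\C[\dA_X]^{W_X}$.
\end{enumerate}
\end{prop}

An element $\omega$ of $\Gamma$ is a cocharacter of $\dA_X$, and it is nonnegative on $\Theta^+$ and on the roots $\gamma>0$. We write $c_X=c_{X,\omega}c_X^\omega$, where $c_{X,\omega}$ collects the factors orthogonal to $\omega$, and $W_{X,\omega}=W_X\cap W_\omega$.

In Section \ref{relevance} only, we suppose in addition that the dual variety $\check M_X=V_X\times^{\dG_X}\dG$ is defined, in the sense of Assumption 1.11 of \cite{Bo}. Thus $V_X$ is a graded representation of $\dG_X$, whose nonzero weights are the $\pm\xi$, in degree $d_\xi$, for $\xi\in\Theta^+$. Let $V_X^s$ be the sum over $d$ of the $q^{d/2}$-eigenspaces of $s$ in degree $d$, and let $\dg^t=\{e\in\dg,\ Ad(t)e=qe\}$. The moment map restricts to a $\dG_X$-equivariant morphism $\mu:V_X\to\dg$, which sends $V_X^s$ to $\dg^{\delta s}$. We use nothing else about $\mu$. By \cite{KL}, the connected centraliser of $t$ has an open orbit in $\dg^t$.

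\begin{df}
An element $t$ of $\dA$ is relevant if there is $s\in\dA_X$ such that $\delta s\in Wt$ and $\mu(V_X^s)$ meets the open orbit of $\dg^{\delta s}$.
\end{df}

For the Satake parameter of an unramified Arthur parameter, this is equivalent to the existence of a fixed point on the Slodowy slice of $\check M_X$ (\cite{Bo}, Proposition 3.12).

\section{Generators of the module of Iwahori-fixed test functions}\label{generators}

\subsection{Orbits isolated by an eigenfunction}

\begin{prop}\label{isolated}
Every Knop class contains an orbit $Y$ for which there is $\omega\in\Gamma$, such that $Y\subset X_\omega$, and all the other $B$-orbits in $X_\omega$ have larger rank than $Y$.
\end{prop}
\begin{proof}
We choose a point $y$ in an orbit of the given class, such that $B_y$ has a maximal torus $S\subset A$.

\emph{Step 1: construction of the eigenfunction.} Let $C$ be the centraliser of $S$ in $G$, with Borel subgroup $B_C=B\cap C$. The orbit $X_C=yC$ is affine, because $C_y$ is the centraliser of $S$ in the reductive group $G_y$. The $S$-fixed points of a $B$-orbit form finitely many $B_C$-orbits, so $X_C$ is spherical. The torus $S$ acts trivially on $X_C$, and $\Lambda(yB_C)=S^\perp$. Hence the weights of the regular $B_C$-eigenfunctions on $X_C$ span $S^\perp$. We can thus choose such a function $f_C$ whose weight $\omega$ has the following property.
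\begin{quote}
$(*)$ If $\omega$ lies in a subspace $w\Lambda(Y')$, with $w\in W$ and $Y'$ a $B$-orbit, or in the kernel of a coroot, then this subspace contains $S^\perp$.
\end{quote}
Let $y'\in X_C$ satisfy $f_C(y')\neq0$, and let $v$ be an extremal vector of weight $\omega$ in a simple $G$-module. It is fixed by $S$, and is the highest weight vector of a simple $C$-submodule. There is a $C_{y'}$-invariant linear form $\ell$ on that submodule such that $f_C(y'x)=\ell(xv)$ for $x\in C$. As $\ell(v)\neq 0$, the closure of $C_{y'}v$ does not contain $0$.

By Corollary 4.5 of \cite{Ke}, a vector which is unstable for a reductive group and fixed by a subtorus is unstable for the centraliser of that subtorus. So the closure of $G_{y'}v$ does not contain $0$ either, and there is a homogeneous $G_{y'}$-invariant polynomial $\Phi$ of positive degree with $\Phi(v)\neq0$. The formula $f(y'x)=\Phi(xv)$, for $x\in G$, defines a regular function on $X$. It is an eigenfunction of the stabiliser of the line through $v$, and its weight is a positive multiple of $\omega$.

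We replace $\omega$ by this multiple, and translate $\omega$, $S$ and $y'$ by an element of $W$ which makes $\omega$ dominant. Then $\omega\in\Gamma$, the point $y'$ lies in $X_\omega$ and is fixed by $S$, and $(*)$ still holds. For every orbit $Y'\subset X_\omega$ we have $\omega\in\Lambda(Y')$, hence
\begin{equation}\label{contains}
\Lambda(Y')\supset S^\perp .
\end{equation}
Equality holds if and only if $Y'$ contains a point fixed by $S$. It holds for $Y=y'B$, so $S$ is a maximal torus of $B_{y'}$, and $Y$ is in the given class by Proposition \ref{ressayre}. It remains to show that the $S$-fixed points of $X_\omega$ lie in a single $B$-orbit.

\emph{Step 2: the local structure.} Write $P_\omega=MN$, with $M\supset A$ the Levi subgroup and $N$ the unipotent radical. By the local structure theorem of \cite{BLV}, we have $X_\omega\simeq Z\times N$, for a closed $M$-stable subvariety $Z$. It is smooth, affine and spherical under $M$. By \cite{L}, it is an equivariant vector bundle over its unique closed orbit $Z_0$. The image $z$ of $y'$ in $Z_0$ is fixed by $S$. Its stabiliser $M_z$ is reductive, and it is connected because $Z_0$ satisfies (H1) by Lemma \ref{connected}.

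By $(*)$, the torus $S$ contains the coroots of $M$. Hence $Lie(M_z)$ is the direct sum of a central subalgebra of $Lie(M)$, and of spherical subalgebras $\kk_j$ of full rank in the simple ideals $\m_j$ of $Lie(M)$. The group $Pic(Z_0)=Pic(X_\omega)$ is a quotient of $Pic(X)$, so it is finite by (H2). Every character of $M_z$ thus has a power which extends to $M$, and the $\kk_j$ are semisimple.

\emph{Step 3: we have $\kk_j=\m_j$ for all $j$.} Suppose that $\kk_j\neq\m_j$. By Lemma \ref{connected} and Proposition \ref{tables}, the pair $(\m_j,\kk_j)$ is in the list (\ref{list}). So $\m_j$ is not simply laced, and neither is the simple ideal $\g_i$ of $\g$ which contains it. We may assume that $H=G_z$. Then $\h'\cap\g_i$ contains $\kk_j$, hence a Cartan subalgebra of $\m_j$, but does not contain $\m_j$. By (H3), it is one of the subalgebras in the second part of Proposition \ref{tables}.

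In the first three cases, $\m_j$ is a standard $\mathfrak{so}_{2m+1}$, so its Cartan subalgebras contain an element of rank two in the standard representation of $\g_i$. But $\h'\cap\g_i$ shares a Cartan subalgebra with a standard $\mathfrak{sl}_r$, where $r=n,3,4$ respectively. The nonzero eigenvalues of its semisimple elements are thus among $\pm a_1,\dots,\pm a_r$, with $\sum a_l=0$, and rank two is impossible.

In the last two cases, $\m_j=\mathfrak{sp}(E)$ and $\h'\cap\g_i=\mathfrak{sp}(E')$, for nondegenerate subspaces $E$ and $E'$ of the standard representation. As $\mathfrak{sp}(E')$ contains a Cartan subalgebra of $\mathfrak{sp}(E)$, we have $E\subset E'$. Hence $\m_j\subset\h'$, which is again a contradiction.

\emph{Step 4.} The group $M_z$ now contains $[M,M]$, so $Z_0$ is a single $A$-orbit, and all its points have stabiliser $M_z$. By (\ref{contains}), $S$ is a maximal torus of $M_z$. A nonzero $S$-fixed vector in a fibre of $Z\to Z_0$ would be of weight zero, and would therefore have a closed $M_z$-orbit. This would give a second closed $M$-orbit in $Z$. So the $S$-fixed points of $X_\omega$ lie in $Z_0\times N$, which is one $B$-orbit.
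\end{proof}

\subsection{The generation theorem}

For a $B$-orbit $Y$, let $\phi_Y$ be the characteristic function of the set of points of $X(\OO)$ whose reduction lies in $Y(k)$. By (R1), it vanishes on the orbits whose closure does not contain $Y$, and its restriction to $Y$ is the characteristic function of $Y(\OO)$. For $\omega\in\Gamma$, let $\phi_\omega$ be the characteristic function of $\{x\in X(\OO),\ |f_\omega(x)|=1\}$. By (R3), we have
$$\phi_\omega=\sum_{Y\subset X_\omega}\phi_Y,\qquad e_\omega\phi_\omega=\phi_\omega .$$
In particular the functions $\phi_\omega$ are finite in number.

\begin{thm}\label{gen}
The functions $\phi_\omega$, for $\omega\in\Gamma$, generate the $\cH$-module $\cS(X)^I$.
\end{thm}
\begin{proof}
We first show that the $\phi_Y$ generate it. By Section \ref{notations}, it is enough to see that their images generate $\cS(X)_{A(\OO)U}$ as an $A$-module. Number the orbits $Y_1,\dots,Y_m$ by decreasing dimension. Then $X_j=Y_1\cup\dots\cup Y_j$ is open, $\phi_{Y_j}\in\cS(X_j)$, and $\cS(X_j)/\cS(X_{j-1})=\cS(Y_j)$. The orbits of $A(\OO)U$ in $Y_j$ are open, and $A$ permutes them transitively. As $A(\OO)U$ is a union of compact subgroups, each of them carries an invariant measure, and integration identifies the coinvariants of its space of test functions with $\C$. The set $Y_j(\OO)$ is open and lies in one of these orbits. So $\phi_{Y_j}$ generates the $A$-module $\cS(Y_j)_{A(\OO)U}$, and our claim follows by induction on $j$.

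Now let $E$ be the free $\Z$-module with basis the $\phi_Y$. We have $((1+T_\alpha)\phi)(x)=\sum\phi(xb)$, the sum being over $b\in P_\alpha(k)/B(k)$. Hence (R2) gives
\begin{align*}
\text{type G:}\quad&T_\alpha\phi_Y=q\phi_Y,\\
\text{type U:}\quad&T_\alpha\phi_{Y^-}=\phi_{Y^+},\qquad T_\alpha\phi_{Y^+}=q\phi_{Y^-}+(q-1)\phi_{Y^+},\\
\text{type T:}\quad&T_\alpha\phi_{Y_1}=\phi_{Y_2}+\phi_{Y^+},\qquad T_\alpha\phi_{Y^+}=(q-2)\phi_{Y^+}+(q-1)(\phi_{Y_1}+\phi_{Y_2}).
\end{align*}
As in \cite{Kn}, we reduce modulo $q-1$. In all cases $T_\alpha\phi_Y\equiv\pm\phi_{s_\alpha Y}$, modulo $(q-1)E$ and the $\phi_{Y'}$ with $Y'$ of larger rank than $Y$.

Let $E'$ be the smallest subgroup of $E$ which contains the $\phi_\omega$ and is stable under the $T_\alpha$, and put $E''=E'+(q-1)E$. We prove that every $\phi_Y$ lies in $E''$, by descending induction on the rank. Suppose that this is known in rank $>r$, and consider a Knop class of rank $r$. By Proposition \ref{isolated}, we have $\phi_Y\in E''$ for one orbit $Y$ in this class. The congruence above then gives it for all of them.

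Thus $E''=E$, and multiplication by $q-1\geq2$ is surjective on the finitely generated group $E/E'$. This group is therefore finite, so each $\phi_Y$ lies in the $\cH$-module generated by the $\phi_\omega$.
\end{proof}

\section{The multiplicity of an unramified representation}\label{multiplicity}

\subsection{The pairing with spherical functions}

For $\omega\in\Gamma$ and $g\in\C[\dA]^{W_\omega}$, let $\tilde g$ be the function $s\mapsto g(\delta s)$ on $\dA_X$, and put
$$J_X^\omega(g)=\sum_{w\in W_X/W_{X,\omega}}w(c_X^\omega\,\tilde g).$$
This is an element of $\C[\dA_X]^{W_X}$, as it is $W_X$-invariant and has at most simple poles, along the root divisors.

\begin{prop}\label{pairing}
For $\omega\in\Gamma$, there is a constant $C_\omega\neq0$ such that, for all $s\in\dA_X$ and $g\in\C[\dA]$,
$$\la\vartheta(g)\Omega_s,\phi_\omega\ra=C_\omega\,J_X^\omega(p_\omega g)(s).$$
\end{prop}
\begin{proof}
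Both sides are regular in $s$, so we may take $s$ in general position. Then $t=\delta s$ has trivial stabiliser in $W$, and there are $\Omega^\tau\in C^\infty(X)^I$, depending rationally on $s$, such that
$$\vartheta(g)\Omega_s=\sum_{\tau\in Wt}g(\tau)\Omega^\tau\qquad\text{for all }g.$$
By Section \ref{notations}, the linear form $\la\Omega^\tau,\cdot\,\ra$ on $\cS(X)^I$ is the restriction of a unique $A(\OO)U$-invariant distribution $a_\tau$ on $X$. It satisfies
\begin{equation}\label{eigen}
a_\tau(\varpi^{-\lambda}\phi)=q^{\la\rho,\lambda\ra}e^\lambda(\tau)\,a_\tau(\phi).
\end{equation}
The function $\phi_{X^\circ}$ is the characteristic function of $x_0B(\OO)$, whose volume we denote by $v_0$. For $\lambda$ antidominant we have $B(\OO)\varpi^\lambda\subset\varpi^\lambda K$. So Proposition \ref{sak} gives
\begin{equation}\label{open}
a_\tau(\phi_{X^\circ})=v_0\,c_X(ws)\ \text{ if }\tau=\delta\, ws\text{ with }w\in W_X,\qquad a_\tau(\phi_{X^\circ})=0\ \text{ if }\tau\notin W_Xt.
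\end{equation}
Since $e_\omega\phi_\omega=\phi_\omega$, formula (\ref{macdonald}) shows that
\begin{equation}\label{sym}
\la\vartheta(g)\Omega_s,\phi_\omega\ra=\sum_{o}b_o\,(p_\omega g)(o),\qquad a_\tau(\phi_\omega)=Q_\omega^{-1}c_\omega(\tau)\,b_o\ \text{ for }\tau\in o,
\end{equation}
where $o$ runs through the $W_\omega$-orbits in $Wt$, and $b_o=\sum_{\tau\in o}a_\tau(\phi_\omega)$. We compute the numbers $b_o$.

\emph{A) The orbit $o$ does not meet $W_Xt$.} We claim that $b_o=0$. Let $Y\neq X^\circ$ be an orbit of maximal rank in $X_\omega$, and let $\alpha$ raise it to $Y^+$. The type is U, and $Y^+\subset X_\omega$. For $x\in Y$, the map $b\mapsto f_\omega(xb)$ is then a nowhere vanishing section of a line bundle of degree $\la\omega,\check\alpha\ra$ on $P_\alpha/B$. Hence $s_\alpha\in W_\omega$. It follows that $T_\alpha$ commutes with $\vartheta(\C[\dA]^{W_\omega})$, so it preserves the span of the $\Omega^\tau$ with $\tau\in o$, which is an eigenspace of this algebra in $\cH\Omega_s$. Moreover $T_\alpha$ is self-adjoint, and $\phi_Y=T_\alpha^{-1}\phi_{Y^+}$. By (\ref{open}) and descending induction on the dimension, we get $a_\tau(\phi_Y)=0$ for all $\tau\in o$ and all $Y\subset X_\omega$ of maximal rank.

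Suppose that $a_\tau$ does not vanish on $X_\omega$ for some $\tau\in o$. Let $Y$ be of maximal dimension among the orbits of $X_\omega$ in its support. Then $a_\tau$ induces a nonzero $B$-eigenmeasure on $Y$, which is $B(\OO)$-invariant, and $a_\tau(\phi_Y)$ is its mass on $Y(\OO)$. So $a_\tau(\phi_Y)\neq0$. On the other hand, such a measure exists only if the character in (\ref{eigen}) has a prescribed restriction to the stabiliser of a point of $Y$. This confines $\tau$ to a fixed coset of a torus whose dimension is the rank of $Y$. As $s$ is in general position in $\dA_X$, the rank of $Y$ must be maximal, and we have a contradiction. Hence $a_\tau(\phi_\omega)=0$ for $\tau\in o$, which proves the claim.

\emph{B) The orbit $o$ meets $W_Xt$.} Take first $s\in\mathcal{D}$. By Frobenius reciprocity, $Z_s$ is the composition of a morphism from $\cS(X)$ to an unramified principal series with the evaluation at $1$. By Proposition \ref{sak}, the distribution $a_t$ also comes from a $B$-eigenform on this principal series. Both forms satisfy (\ref{eigen}) with $\tau=t$. The Jacquet module of the principal series is a sum of $|W|$ distinct characters, so $a_t$ is a multiple of $Z_s$. As $Z_s(\phi_{X^\circ})=v_0$, we get from (\ref{open}) that
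$$a_t=c_X(s)Z_s.$$
The function $\phi_0$ is the characteristic function of $X(\OO)=x_0K$. By (\ref{macdonald}), we have $a_t(\phi_0)=Cc(t)$, where $C=Q_0^{-1}\la\Omega_s,\phi_0\ra$ is nonzero and independent of $s$. Therefore
$$Z_s(\phi_0)=C\,c(\delta s)/c_X(s).$$
We replace $s$ by $sq^{-z\omega}$ and let $z$ tend to $+\infty$. The left side tends to $Z_s(\phi_\omega)$ by dominated convergence. On the right side, the factors orthogonal to $\omega$ do not change, and the others tend to $1$. So $Z_s(\phi_\omega)=Cc_\omega(\delta s)/c_{X,\omega}(s)$, and
$$a_{\delta s}(\phi_\omega)=C\,c_\omega(\delta s)\,c_X^\omega(s).$$
This is an identity of rational functions, so it does not require $s\in\mathcal{D}$. As $\Omega_{ws}=\Omega_s$, it applies to $ws$ for each $w\in W_X$. By (\ref{sym}), we have $b_o=CQ_\omega c_X^\omega(ws)$ when $o$ contains $\delta\, ws$.

The orbits $o$ which meet $W_Xt$ correspond to the cosets of $W_{X,\omega}$ in $W_X$. The proposition thus follows from (\ref{sym}), with $C_\omega=CQ_\omega$.
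\end{proof}

\subsection{The multiplicity formula}

\begin{thm}\label{mult}
For every $t\in\dA$, the space $\Hom_H(\pi_t,\C)$ is isomorphic to the dual of
$$\C[\dA_X]^{W_X}\Big/\sum_{\omega\in\Gamma}J_X^\omega(R_t^\omega).$$
Moreover, $\Omega_s$ generates a representation isomorphic to $\pi_t$ if and only if $J_X^\omega(g)(s)=0$ for all $\omega\in\Gamma$ and $g\in R_t^\omega$.
\end{thm}
\begin{proof}
By Frobenius reciprocity and (\ref{hom}), $\Hom_H(\pi_t,\C)$ is the space of $\Omega\in C^\infty(X)^K$ such that $\vartheta(R_t)\Omega=0$. For any $\Omega\in C^\infty(X)^K$, the space $\vartheta(R_t)\Omega$ is an $\cH$-submodule of $C^\infty(X)^I$, which is the dual of $\cS(X)^I$. By Theorem \ref{gen}, it is zero if and only if it is orthogonal to all the $\phi_\omega$.

By Proposition \ref{sak}, the functions $\Omega$ correspond bijectively to the linear forms $\ell$ on $\C[\dA_X]^{W_X}$, and $\Omega_s$ corresponds to the evaluation at $s$. If $\vartheta(g)^*$ is the adjoint of $\vartheta(g)$, Proposition \ref{pairing} says that $e_K\vartheta(g)^*\phi_\omega\in\cS(X)^K$ corresponds to $C_\omega J_X^\omega(p_\omega g)$. Hence
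$$\la\vartheta(g)\Omega,\phi_\omega\ra=C_\omega\,\ell(J_X^\omega(p_\omega g)).$$
Both statements follow, because $p_\omega(R_t)=R_t^\omega$.
\end{proof}

\begin{rem}\label{G2}
Hypothesis (H3) was only used through Theorem \ref{gen}, and Theorem \ref{mult} also holds for $SL_3\backslash G_2$. This variety is an affine quadric in the representation of dimension $7$, and has rank one. For $Y$ of rank one, $\phi_Y$ is obtained from $\phi_{X^\circ}$ by the formulas of type U. There are two orbits $Y_1,Y_2$ of rank zero, so $\cS(X)^I$ is generated by the $\phi_\omega$ and $\phi_{Y_1}-\phi_{Y_2}$. The involution $x\mapsto-x$ commutes with $G$, preserves each $K$-orbit, and exchanges $Y_1$ and $Y_2$. The last generator is thus orthogonal to $\cH\,C^\infty(X)^K$, and the proof above applies. The results of the next section then hold for this variety as well.
\end{rem}

\section{Distinction of the representations with relevant parameter}\label{relevance}

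\subsection{Symmetrised sums and Chern classes}

We fix $\omega\in\Gamma$. The two lemmas below are parabolic versions of Proposition 5.15 and Theorem 5.21 of \cite{Bo}, which build on \cite{Ree}. We include the proofs. We write $V_{\leq0}$ for the sum of the nonpositive weight spaces of $\omega$ in a representation $V$.

For $\sigma\in\dA_X$, let $L_{X,\sigma}$ be the connected centraliser of $\sigma$ in $\dG_X$. Let $\cP_{X,\sigma}$ be its quotient by the parabolic subgroup with Lie algebra $Lie(L_{X,\sigma})_{\leq0}$. Let $\epsilon_{X,\sigma}\in H^*(\cP_{X,\sigma},\C)$ be the top Chern class of the homogeneous bundle with fibre $V_X^\sigma/(V_X^\sigma)_{\leq0}$. If $g$ is a $W_{X,\omega}$-invariant function, its Taylor expansion at $\sigma$ defines a class $[g]_\sigma\in H^*(\cP_{X,\sigma},\C)$, through Borel's description of this ring.

We make the same definitions for $\dG$, with $V_X$ replaced by $\dg$ placed in degree $2$. For $\tau\in\dA$, this gives $L_\tau$, $\cP_\tau$, $\epsilon_\tau$ and $[g]_\tau$. The analogue of $J_X^\omega$ is $J^\omega(g)=\sum_{w\in W/W_\omega}w(c^\omega g)$, which is a positive multiple of $p_0(g)$ for $g\in\C[\dA]^{W_\omega}$.

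\begin{LM}\label{chern}
\begin{enumerate}
\item For $s\in\dA_X$, there are invertible classes $u_\sigma$ such that, for all $g\in\C[\dA]^{W_\omega}$,
$$J_X^\omega(g)(s)=\sum_{\sigma\in W_Xs}\int_{\cP_{X,\sigma}}u_\sigma\,[\tilde g]_\sigma\,\epsilon_{X,\sigma}.$$
\item If $g\in R_t^\omega$ and $\tau\in Wt$, then $[g]_\tau\,\epsilon_\tau=0$.
\end{enumerate}
\end{LM}
\begin{proof}
Let $W(\sigma)$ be the Weyl group of $L_{X,\sigma}$. Write $J_X^\omega(g)$ as a multiple of a sum over $W_X$, and group the terms according to the point $\sigma$ to which they send $s$. We find that $J_X^\omega(g)(s)$ is a linear combination, with positive coefficients independent of $g$, of the values at $\sigma$ of the functions
$$\sum_{w\in W(\sigma)}w(c_X^\omega\tilde g),$$
each of which is regular at $\sigma$. In exponential coordinates centred at $\sigma$, the function $c_X^\omega$ is a unit times $\prod\xi/\prod\gamma$. Here $\xi$ runs through the weights of $V_X^\sigma$, and $\gamma$ through the roots of $L_{X,\sigma}$, which are positive on $\omega$. These are the Chern roots of our bundle and of the tangent bundle. The first statement is then the localisation formula for integrals over $\cP_{X,\sigma}$.

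The same computation applies to $J^\omega$. If $g\in R_t^\omega$, then $J^\omega(g'g)(t)=0$ for all $g'\in\C[\dA]^{W_\omega}$. By averaging over $W_\omega$, the function $\sum_{w\in W}w(c^\omega g'g)$ vanishes at $t$ for all $g'\in\C[\dA]$. Let $h\in H^*(\cP_\tau,\C)$. Choose $g'$ whose Taylor expansion at $\tau$ agrees to high order with an invariant polynomial representing $h$, and which vanishes to high order at the other points of $Wt$. We get $\int_{\cP_\tau}u\,h\,[g]_\tau\epsilon_\tau=0$, for an invertible class $u$ independent of $h$. We conclude by Poincar\'e duality.
\end{proof}

For $e\in\dg^\tau$, let $\cP_\tau(e)$ be the set of cosets in $\cP_\tau$ of the $l\in L_\tau$ such that $l^{-1}e\in\dg_{\leq0}$.

\begin{LM}\label{ideal}
If $e$ lies in the open orbit of $\dg^\tau$, the class in $H^*(\cP_\tau,\C)$ of any closed subvariety $D$ of $\cP_\tau(e)$ is a multiple of $\epsilon_\tau$.
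\end{LM}
\begin{proof}
The set $\mathcal{E}=\{(x,e'),\ x\in\cP_\tau(e')\}$ is a vector subbundle of $\cP_\tau\times\dg^\tau$. We identify the Chow ring of this product with that of $\cP_\tau$, so that the class of $\mathcal{E}$ is $\epsilon_\tau$. Every cycle on $\mathcal{E}$ is rationally equivalent to the pull-back of a cycle on $\cP_\tau$. Its class in the product is thus a multiple of $\epsilon_\tau$.

Choose a locally closed subvariety $L'$ of $L_\tau$ such that $l\mapsto le$ is finite \'etale, of some degree $n>0$, from $L'$ onto a dense open subset of $\dg^\tau$. Push $L'\times D$ forward by $(l,x)\mapsto(lx,le)$, and take the closure. We get a cycle on $\mathcal{E}$, whose restriction to a general fibre $\cP_\tau\times\{e'\}$ is a sum of $n$ translates of $D$. As $L_\tau$ is connected, the class of this cycle is $n[D]$.
\end{proof}

\subsection{Relevance implies distinction}

\begin{thm}\label{main}
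Let $X$ satisfy the hypotheses of Section \ref{prelim}, and let $t\in\dA$ be relevant. Then $\pi_t$ has an $H$-invariant linear form which does not vanish on $\pi_t^K$. More precisely, if $\mu(V_X^s)$ meets the open orbit of $\dg^{\delta s}$, then $\Omega_s$ generates the irreducible representation $\pi_{\delta s}$.
\end{thm}
\begin{proof}
The first statement follows from the second, by evaluation at $x_0$. We put $t=\delta s$. By Theorem \ref{mult} and Lemma \ref{chern}, it is enough to prove that
\begin{equation}\label{goal}
\int_{\cP_{X,\sigma}}u_\sigma\,[\tilde g]_\sigma\,\epsilon_{X,\sigma}=0
\end{equation}
for all $\omega\in\Gamma$, $g\in R_t^\omega$ and $\sigma\in W_Xs$.

Put $\tau=\delta\sigma\in Wt$. Since $\mu$ is $\dG_X$-equivariant and $\delta$ centralises $\dG_X$, there is $v\in V_X^\sigma$ such that $e=\mu(v)$ lies in the open orbit of $\dg^\tau$. The inclusion $L_{X,\sigma}\subset L_\tau$ induces a map $j:\cP_{X,\sigma}\to\cP_\tau$, and $[\tilde g]_\sigma=j^*[g]_\tau$.

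The vector $v$ defines a section of the bundle whose top Chern class is $\epsilon_{X,\sigma}$. This section vanishes at the coset of $l$ exactly when $l^{-1}v\in(V_X)_{\leq0}$. In that case $\omega(z)l^{-1}v$ has a limit as $z\to\infty$. By equivariance, so has $\omega(z)l^{-1}e$, which means that $l^{-1}e\in\dg_{\leq0}$. Hence $j$ sends the zero locus of the section into $\cP_\tau(e)$.

The cohomology of $\cP_{X,\sigma}$ is spanned by algebraic classes, so $u_\sigma\epsilon_{X,\sigma}$ is a linear combination of classes of subvarieties of this zero locus. By Lemma \ref{ideal}, we can write $j_*(u_\sigma\epsilon_{X,\sigma})=h\,\epsilon_\tau$ for some class $h$. By the projection formula, the left side of (\ref{goal}) is $\int_{\cP_\tau}h\,[g]_\tau\,\epsilon_\tau$, which is zero by the second part of Lemma \ref{chern}.
\end{proof}

We now return to Arthur parameters. Theorem 1.19 of \cite{Bo} states that distinction implies relevance under either of the two conditions in the next corollary.

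\begin{cor}\label{final}
Let $\psi$ be an unramified Arthur parameter, with Satake parameter $t$. If $\psi$ has a fixed point on its Slodowy slice in $\check M_X$, then $\pi_t$ is $H$-distinguished. The two properties are equivalent, as predicted by Conjecture 1.3 of \cite{Bo}, if the connected centraliser of $t$ is a torus, or if the colours of $X$ span the same cone as the positive roots of $\dG_X$.
\end{cor}

\end{document}
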